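\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Hyps}{Assumptions}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\dx}{\delta x}
\newcommand{\dt}{\delta t}
\newcommand{\uu}{\underline{u}}
\newcommand{\ou}{\overline{u}}
\newcommand{\hu}{\hat u_{\mathcal{D}}}
\newcommand{\phii}{\varphi_i}

\begin{document}

\title{A short proof of well-posedness and finite volume convergence\\
for two-phase flows with discontinuous capillary pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
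\maketitle

\begin{abstract}
Canc\`es proved that a one-dimensional model of two-phase flow across a
capillary barrier has a unique solution obtained as limit of approximations,
and that an implicit finite volume scheme converges to it. We give an
elementary and self-contained proof of this theorem under the same assumptions.
It rests on the stream function of the flow, which is Lipschitz continuous when
the flux is bounded. Compactness of the discrete solutions, convergence of their
traces and continuity in time all follow from the Arzel\`a--Ascoli theorem.
Uniqueness follows from a maximum principle for the difference of two stream
functions, without entropy inequalities or doubling of variables. The
convergence obtained in this way is uniform in time.
\end{abstract}

{\bf MSC subject classification.} 35K65, 35R05, 65M12

{\bf keywords.} capillary barrier, finite volume scheme, stream function,
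maximum principle

\section*{Introduction}

Oil migrating through a water-filled rock can be stopped where the rock type
changes, because the capillary pressure law changes there too \cite{BPvD03}. In
one space dimension, the oil saturation solves a degenerate parabolic equation
in each rock. At the interface the flux is continuous, and the capillary
pressures are matched as monotone graphs. This form of the matching is due to
Canc\`es, Gallou\"et \& Porretta \cite{CGP09} and to Buzzi, Lenzinger \&
Schweizer \cite{BLS09}. Finite volume schemes for such flows are studied in
\cite{EEM06,C09,BCH13}.

Our subject is the main result of \cite{C09} (Theorem 5.1 of the arXiv version).
It states that for every initial saturation exactly one weak solution is a limit
of solutions with bounded flux, and that the whole sequence of discrete
solutions converges to it. The convergence proof in \cite{C09} uses the
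estimates on space and time translates of \cite{EGH00}, Kolmogorov's criterion,
a separate compactness result for discrete traces, and a density result for test
functions. The uniqueness proof, adapted from \cite{CGP09}, uses entropy
solutions and the doubling of variables \cite{Car99}, the time continuity
theorem of \cite{CG11}, and two lemmas on cut-off functions at the interface and
at the boundary. The later paper \cite{C10} relies on the same theory, and we
know of no other proof.

None of these tools is needed below. We work with the stream function $U$, whose
space derivative is the oil content and whose time derivative is minus the flux.
Integrating a one-dimensional conservation law is an old idea. V\'azquez
\cite{Vaz83} compares primitives of solutions to the porous medium equation, and
first order conservation laws with an interface, together with their schemes,
are integrated into Hamilton--Jacobi equations in \cite{CFGM,FIM}. Our
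contribution is to show that, for the present problem, this idea gives both
convergence and uniqueness by direct arguments, with no theory of entropy or
viscosity solutions.

The problem is recalled in Section~\ref{s:model} and the scheme in
Section~\ref{s:scheme}. The discrete estimates of that section, the bound on the
discrete fluxes (Lemma~\ref{l:flux}) and the final approximation of the initial
datum come from \cite{C09}. We prove them again, in shorter form.

In Section~\ref{s:flux} we pass to the limit in the scheme, for regular initial
data only. The discrete stream functions are then uniformly Lipschitz
continuous, and this forces the saturations to converge uniformly up to the
interface and the boundary.

Section~\ref{s:uniq} contains the main new step: the maximum of the difference
of two stream functions does not increase in time. The interface is handled by
one observation. If the maximum is reached there, the two saturations agree on
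at least one side, and it suffices to use the equation on that side.

The theorem of \cite{C09} is stated and proved in Section~\ref{s:sola}, as
Theorem~\ref{t:main}.

\section{The problem and its weak solutions}\label{s:model}

Let $T>0$, $\Om=(-1,1)$, $\Om_1=(-1,0)$, $\Om_2=(0,1)$, $Q=\Om\times(0,T)$ and
$Q_i=\Om_i\times(0,T)$. The index $i$ always refers to the layer containing the
point or the cell under consideration. The porosity $\phi$ equals
$\phi_i\in(0,1)$ on $\Om_i$, and we write $\|w\|_\phi=\int_\Om\phi|w|\,dx$. The
total flow rate is a constant $q\in\R$. The word \emph{increasing} is meant
strictly. A \emph{monotone flux} is a continuous function on $[0,1]^2$ that is
nondecreasing in its first argument and nonincreasing in its second.

\begin{Hyps}\label{hyps} For $i=1,2$:
\begin{enumerate}
\item the capillary pressure $\pi_i$ is increasing and Lipschitz continuous on
$[0,1]$;
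\item $\lambda_i$ is continuous on $[0,1]$ and positive on $(0,1)$;
\item $G_i$ is a Lipschitz continuous monotone flux, and $f_i(s)=G_i(s,s)$
satisfies $f_i(0)=0$, $f_i(1)=q$.
\end{enumerate}
\end{Hyps}

These assumptions are in force throughout. They hold in \cite{C09}, where $f_i$
and $\lambda_i$ are built from the mobilities of the two phases. The function
$\phii(s)=\int_0^s\lambda_i\pi_i'$ is increasing and Lipschitz continuous, so
its inverse is uniformly continuous. With $\Lambda=\max_i\|\lambda_i\|_\infty$,
\begin{equation}\label{Lambda}
|\phii(a)-\phii(b)|\le\Lambda\,|\pi_i(a)-\pi_i(b)|.
\end{equation}

Set $\tilde\pi_i(s)=\{\pi_i(s)\}$ for $0<s<1$,
$\tilde\pi_i(0)=(-\infty,\pi_i(0)]$ and $\tilde\pi_i(1)=[\pi_i(1),+\infty)$. The
admissible pairs of traces at the interface form the set
$$
\Gamma=\{(c,d)\in[0,1]^2:\ \tilde\pi_1(c)\cap\tilde\pi_2(d)\ne\emptyset\}
=\{(\tilde\pi_1^{-1}(p),\tilde\pi_2^{-1}(p)):\ p\in\R\}.
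$$
Each $\tilde\pi_i^{-1}$ is a continuous nondecreasing function, equal to $0$
near $-\infty$ and to $1$ near $+\infty$. Hence $\Gamma$ is compact and
connected, contains $(0,0)$ and $(1,1)$, and is totally ordered:
\begin{equation}\label{order}
(c,d),\,(c',d')\in\Gamma\quad\Longrightarrow\quad (c-c')(d-d')\ge0 .
\end{equation}

The boundary data $\uu,\ou\in L^\infty(0,T)$, with values in $[0,1]$, are fixed
once and for all. An \emph{initial datum} is any $u_0\in L^\infty(\Om)$ with
$0\le u_0\le1$. We use the notation
$$
F[u]=f_i(u)-\partial_x\phii(u)\ \text{ in }Q_i,\qquad
B_-[u]=G_1(\uu,u(-1,\cdot)),\qquad B_+[u]=G_2(u(1,\cdot),\ou).
$$
The problem reads
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{\begin{array}{ll}
\phi\,\partial_tu+\partial_xF[u]=0&\text{in }Q,\\
(u(0^-,\cdot),u(0^+,\cdot))\in\Gamma&\text{on }(0,T),\\
F[u](\pm1,\cdot)=B_\pm[u]&\text{on }(0,T),\\
u(\cdot,0)=u_0&\text{in }\Om .
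\end{array}\right.
\end{equation}

\begin{Def}\label{d:weak}
A {\bf weak solution} to \eqref{P} is a measurable function $u:Q\to[0,1]$ such
that:
\begin{enumerate}
\item $\phii(u)\in L^2(0,T;H^1(\Om_i))$ for $i=1,2$;
\item $(u(0^-,t),u(0^+,t))\in\Gamma$ for a.e. $t$;
\item for every $\psi\in C_c^\infty(\overline\Om\times[0,T))$,
\begin{equation}\label{weak}
\iint_Q\big(\phi u\,\partial_t\psi+F[u]\,\partial_x\psi\big)
+\int_\Om\phi u_0\,\psi(\cdot,0)
+\int_0^T\big(B_-[u]\,\psi(-1,\cdot)-B_+[u]\,\psi(1,\cdot)\big)=0 .
\end{equation}
\end{enumerate}
\end{Def}

\section{The implicit finite volume scheme}\label{s:scheme}

\subsection{Definition of the scheme}

For $\ell>0$, the function
$$
g_i^\ell(a,b)=G_i(a,b)-\frac{\phii(b)-\phii(a)}{\ell}
$$
is a monotone flux, strictly monotone in each argument, with $g_i^\ell(0,0)=0$
and $g_i^\ell(1,1)=q$. The next lemma provides the numerical flux at the
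interface.

\begin{lem}\label{l:interface}
For each $(a,b)\in[0,1]^2$, exactly one pair $(c,d)\in\Gamma$ satisfies
$g_1^\ell(a,c)=g_2^\ell(d,b)$. The common value $g_0^\ell(a,b)$ is a monotone
flux, with $g_0^\ell(0,0)=0$ and $g_0^\ell(1,1)=q$.
\end{lem}

\begin{proof}
The continuous function $(c,d)\mapsto g_2^\ell(d,b)-g_1^\ell(a,c)$ is increasing
along $\Gamma$. It is nonpositive at $(0,0)$ and nonnegative at $(1,1)$, so it
has exactly one zero. The map sending $(a,b)$ to this zero has a closed graph
and takes values in a compact set, so it is continuous. It fixes $(0,0)$ and
$(1,1)$.

Let $a\le a'$ and $b\ge b'$, with corresponding zeros $(c,d)$ and $(c',d')$. By
\eqref{order}, $c\ge c'$ or $d\le d'$. In the first case
$g_1^\ell(a,c)\le g_1^\ell(a',c')$, and in the second
$g_2^\ell(d,b)\le g_2^\ell(d',b')$. In both,
$g_0^\ell(a,b)\le g_0^\ell(a',b')$.
\end{proof}

A discretization $\Dd$ is given by two positive integers $N,M$. We set
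$\dx=1/N$, $\dt=T/M$, $x_j=j\dx$ and $t^n=n\dt$. Let $u^0_{j+1/2}$ be the mean
of $u_0$ over the cell $(x_j,x_{j+1})$, and let $\uu^n,\ou^n$ be the means of
$\uu,\ou$ over $(t^{n-1},t^n)$. The scheme of \cite{C09} asks for values
$u^n_{j+1/2}\in[0,1]$ such that
\begin{equation}\label{scheme}
\phi_i\,\dx\,\big(u^n_{j+1/2}-u^{n-1}_{j+1/2}\big)
+\dt\,\big(F^n_{j+1}-F^n_j\big)=0,
\qquad -N\le j<N,\quad 1\le n\le M,
\end{equation}
where
\begin{align*}
F^n_j&=g_i^{\dx}(u^n_{j-1/2},u^n_{j+1/2})\quad(0<|j|<N),&
F^n_0&=g_0^{\dx/2}(u^n_{-1/2},u^n_{1/2}),\\
F^n_{-N}&=G_1(\uu^n,u^n_{-N+1/2}),&
F^n_N&=G_2(u^n_{N-1/2},\ou^n).
\end{align*}
The first line also defines $F_j^0$ for $|j|<N$. Thus every $F_j^n$ is a
monotone flux of its two neighbouring values, equal to $0$ at $(0,0)$ and to $q$
at $(1,1)$.

We attach three functions to these values. Let $t\in(t^{n-1},t^n]$, or $t=0$ and
$n=0$. The {\bf discrete solution} is $u_\Dd(x,t)=u^n_{j+1/2}$ for
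$x\in[x_j,x_{j+1})$. The discrete flux is $F_\Dd(x,t)=F^n_j$ for
$|x-x_j|<\dx/2$.

The third function is an interpolant. The \emph{nodes} of $\overline\Om_i$ are
its cell centres, which carry the values $u^n_{j+1/2}$, and the point $0$. This
point carries $c^n$ if $i=1$ and $d^n$ if $i=2$, where $(c^n,d^n)\in\Gamma$ is
the pair defining $F_0^n$. An \emph{edge} is the interval between two
consecutive nodes of a layer. Let $\hu(\cdot,t)$ be the continuous function on
$\overline\Om_i$ that takes the nodal values, with $\phii(\hu)$ affine on each
edge and constant on the half cell touching $\partial\Om$. On an edge of length
$\ell\in\{\dx,\dx/2\}$, with left value $a$ and right value $b$,
\begin{equation}\label{edge}
F_\Dd=g_i^\ell(a,b)=G_i(a,b)-\partial_x\phii(\hu).
\end{equation}

\subsection{Well-posedness of the discrete problem}

We use the Poincar\'e--Miranda theorem (see \cite{Kul97}): a continuous map
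$R:[0,1]^k\to\R^k$ has a zero if, for each $j$, $R_j\le0$ on the face
$\{w_j=0\}$ and $R_j\ge0$ on the face $\{w_j=1\}$.

\begin{prop}\label{p:discrete}
The scheme has exactly one solution. The discrete solutions $u_\Dd,v_\Dd$ with
initial data $u_0,v_0$ satisfy
\begin{equation}\label{contraction}
\int_\Om\phi\,(u_\Dd-v_\Dd)^\pm(x,t)\,dx\le\int_\Om\phi\,(u_0-v_0)^\pm\,dx,
\qquad 0\le t\le T .
\end{equation}
\end{prop}

\begin{proof}
Regard the left-hand side of \eqref{scheme} as a function of
$(u^n_{j+1/2})_j\in[0,1]^{2N}$. If $u^n_{j+1/2}=0$, then
$F^n_{j+1}\le0\le F^n_j$ and its $j$-th component is nonpositive. If
$u^n_{j+1/2}=1$, then $F^n_{j+1}\ge q\ge F^n_j$ and this component is
nonnegative. A solution therefore exists at each time step.

Let $D_j$ be the flux $F^n_j$ of $u_\Dd$ minus that of $v_\Dd$. Put
$s_{j+1/2}=1$ if $u^n_{j+1/2}>v^n_{j+1/2}$ and $s_{j+1/2}=0$ otherwise, with
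$s_{\pm(N+1/2)}=0$. Then
$$
\sum_{j=-N}^{N-1}s_{j+1/2}(D_{j+1}-D_j)
=\sum_{j=-N}^N(s_{j-1/2}-s_{j+1/2})D_j\ge0,
$$
since monotonicity makes each term on the right nonnegative. Subtract the two
schemes, multiply by $s_{j+1/2}$ and sum over $j$. This shows that
$\int_\Om\phi(u_\Dd-v_\Dd)^+$ does not increase from $t^{n-1}$ to $t^n$. At
$t=0$, \eqref{contraction} is Jensen's inequality. Exchanging $u$ and $v$ gives
the other sign, and uniqueness follows.
\end{proof}

\subsection{The energy estimate}

The following estimate is not used for the compactness of the scheme. It will
only serve to show that a limit of bounded-flux solutions is a weak solution.

\begin{prop}\label{p:energy}
There is a constant $C_0$, independent of $\Dd$ and $u_0$, such that
$\sum_i\|\partial_x\phii(\hu)\|^2_{L^2(Q_i)}\le C_0$.
\end{prop}

\begin{proof}
Fix $n\ge1$ and put $p_{j+1/2}=\pi_i(u^n_{j+1/2})$. Summation by parts gives,
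with the notation of \eqref{edge},
\begin{align*}
S^n:=\sum_jp_{j+1/2}(F^n_{j+1}-F^n_j)
={}&\sum_{\text{edges}}g_i^\ell(a,b)\big(\pi_i(a)-\pi_i(b)\big)
+F^n_0\big(\pi_1(c^n)-\pi_2(d^n)\big)\\
&+F^n_Np_{N-1/2}-F^n_{-N}p_{-N+1/2}.
\end{align*}
The last two terms are bounded, because $G_i$ and $\pi_i$ are.

If $\pi_1(c^n)>\pi_2(d^n)$, the definition of $\Gamma$ forces $c^n=0$ or
$d^n=1$, so that $F^n_0\ge0$ or $F^n_0\ge q$. If $\pi_1(c^n)<\pi_2(d^n)$, it
forces $c^n=1$ or $d^n=0$, so that $F^n_0\le q$ or $F^n_0\le0$. The interface
term is thus at least $-|q|(\|\pi_1\|_\infty+\|\pi_2\|_\infty)$.

Let $\Psi_i(s)=\int_0^sf_i\pi_i'$. Monotonicity gives
$\int_b^a(G_i(a,b)-G_i(s,s))\pi_i'(s)\,ds\ge0$. Together with \eqref{Lambda},
this yields
$$
g_i^\ell(a,b)\big(\pi_i(a)-\pi_i(b)\big)\ge\Psi_i(a)-\Psi_i(b)
+\frac{(\phii(a)-\phii(b))^2}{\Lambda\ell}.
$$
The terms in $\Psi_i$ telescope in each layer. Hence, with $C$ independent of
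$\Dd$, $n$ and $u_0$,
$$
S^n\ge\frac1\Lambda\sum_i\int_{\Om_i}|\partial_x\phii(\hu)(x,t^n)|^2dx-C .
$$
Finally, multiply \eqref{scheme} by $p_{j+1/2}$ and sum over $j$ and $n$. Since
$\Pi_i(s)=\int_0^s\pi_i$ is convex, we get
$\sum_n\dt\,S^n\le2\sum_i\|\Pi_i\|_\infty$.
\end{proof}

\section{Bounded fluxes and convergence for regular data}\label{s:flux}

\begin{Def}
A {\bf bounded-flux solution} to \eqref{P} is a weak solution with
$\partial_x\phii(u)\in L^\infty(Q_i)$ for $i=1,2$.
\end{Def}

Let $\Ee$ be the set of Lipschitz continuous initial data that vanish near
$x=0$. It is dense, for the $L^1(\Om)$ norm, in the set of all initial data.

\begin{thm}\label{t:conv}
Let $u_0\in\Ee$. Every sequence of discretizations with $N,M\to\infty$ has a
subsequence along which $u_\Dd$ converges, uniformly on
$(\Om_1\cup\Om_2)\times[0,T]$, to a bounded-flux solution $u$ with datum $u_0$.
Moreover,
\begin{equation}\label{energy}
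\sum_i\|\partial_x\phii(u)\|^2_{L^2(Q_i)}\le C_0 .
\end{equation}
\end{thm}

The proof uses three lemmas. The first is the flux bound of \cite{C09}. We
obtain it by looking at an extremum of the flux, as in \cite{KRS} for a
homogeneous medium.

\begin{lem}\label{l:flux}
Let $u_0\in\Ee$ and
$K=\max_i\big(\|G_i\|_\infty+\mathrm{Lip}(\phii)\,\mathrm{Lip}(u_0)\big)$. For
$N$ large enough, all the discrete fluxes satisfy $|F^n_j|\le K$.
\end{lem}

\begin{proof}
For large $N$ we have $u^0_{\pm1/2}=0$, so $F^0_0=0$. The bound is clear for the
other $F^0_j$ and for $F^n_{\pm N}$. Let $n\ge1$, and suppose that
$j\mapsto F^n_j$ is maximal at an index with $|j|<N$. Then \eqref{scheme} gives
$u^n_{j-1/2}\le u^{n-1}_{j-1/2}$ and $u^n_{j+1/2}\ge u^{n-1}_{j+1/2}$, so
$F^n_j\le F^{n-1}_j$ by monotonicity. At a minimum these inequalities are
reversed. The lemma follows by induction on $n$.
\end{proof}

Write $Pw(x)=\int_{-1}^x\phi w$. For $L>0$, let $\Kk_L$ be the set of functions
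$w:\Om_1\cup\Om_2\to[0,1]$ such that $\phii(w)$ is $L$-Lipschitz on $\Om_i$ for
$i=1,2$, and $(w(0^-),w(0^+))\in\Gamma$. We equip it with the uniform distance.
Its elements extend continuously to each $\overline\Om_i$.

\begin{lem}\label{l:compact}
The sets $\Kk_L$ and $P\Kk_L\subset C(\overline\Om)$ are compact, and
$P:\Kk_L\to P\Kk_L$ has a uniformly continuous inverse.
\end{lem}

\begin{proof}
Since $\phii^{-1}$ is uniformly continuous and $\Gamma$ is closed, $\Kk_L$ is
compact by the Arzel\`a--Ascoli theorem. The map $P$ is continuous and injective
on it, hence a homeomorphism between compact metric spaces.
\end{proof}

\begin{lem}\label{l:stream}
Let $u:Q\to[0,1]$ satisfy points 1 and 2 of Definition~\ref{d:weak}, with
$F[u]\in L^\infty(Q)$. Then $u$ is a bounded-flux solution with datum $u_0$ if
and only if there is a Lipschitz continuous function $U$ on $\overline Q$,
called its {\bf stream function}, such that
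\begin{gather}
\partial_xU=\phi u,\qquad\partial_tU=-F[u]\quad\text{a.e. in }Q,\label{U1}\\
U(\cdot,0)=Pu_0,\qquad\tfrac{d}{dt}U(\pm1,\cdot)=-B_\pm[u]
\quad\text{a.e. in }(0,T).\label{U2}
\end{gather}
In that case $u$ has a representative in $C([0,T];\Kk_L)$ for some $L$. It
satisfies $u(\cdot,0)=u_0$ and
\begin{equation}\label{U3}
U(\cdot,t)-U(-1,t)=Pu(\cdot,t),\qquad0\le t\le T .
\end{equation}
\end{lem}

\begin{proof}
For $U$ Lipschitz continuous and $\psi$ as in \eqref{weak}, Green's formula
reads
$$
\iint_Q(\partial_xU\,\partial_t\psi-\partial_tU\,\partial_x\psi)
+\int_\Om\psi(\cdot,0)\,\tfrac d{dx}U(\cdot,0)
+\int_0^T\Big(\psi(1,\cdot)\,\tfrac d{dt}U(1,\cdot)
-\psi(-1,\cdot)\,\tfrac d{dt}U(-1,\cdot)\Big)=0 .
$$
(Approximate $U$ uniformly by smooth functions with bounded gradients. The
derivatives converge weakly-$\star$, in $Q$ and along each side.) Thus
\eqref{U1} and \eqref{U2} imply \eqref{weak}.

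Conversely, \eqref{weak} shows that the bounded field $(\phi u,-F[u])$ is
curl-free in the rectangle $Q$. It is therefore the gradient of a Lipschitz
continuous function $U$, which we normalize by $U(-1,0)=0$. Subtracting Green's
formula from \eqref{weak} gives \eqref{U2}.

For $L$ large and a.e. $t$, we have $u(\cdot,t)\in\Kk_L$ and \eqref{U3} holds.
The left-hand side of \eqref{U3} is continuous from $[0,T]$ to
$C(\overline\Om)$, so it lies in the closed set $P\Kk_L$ for every $t$. Applying
$P^{-1}$ gives the required representative.
\end{proof}

From now on, bounded-flux solutions are identified with this representative.

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Put $U^n_j=Pu_0(x_j)-\dt\sum_{k=1}^nF^k_j$. By \eqref{scheme},
$$
U^n_{j+1}-U^n_j=\dx\,\phi_i\,u^n_{j+1/2},\qquad U^n_j-U^{n-1}_j=-\dt\,F^n_j .
$$
By Lemma~\ref{l:flux}, the piecewise bilinear interpolants $U_\Dd$ of these
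values are uniformly Lipschitz continuous. A subsequence converges uniformly to
a Lipschitz continuous function $U$ with $U(\cdot,0)=Pu_0$. Uniformly in
$(x,t)$, we have
\begin{align}
U_\Dd(x,t)-U_\Dd(-1,t)&=\int_{-1}^x\phi(y)\,u_\Dd(y,t)\,dy+O(\dt),\label{Ux}\\
U_\Dd(x,t)-U_\Dd(x,0)&=-\int_0^tF_\Dd(x,s)\,ds+O(\dx),\label{Ut}
\end{align}
because the first relation is exact for $t=t^n$ and the second for $x=x_j$.

By \eqref{edge} and Lemma~\ref{l:flux}, $\hu(\cdot,t)\in\Kk_{2K}$ for every $t$.
These functions are equicontinuous in each layer and agree with $u_\Dd(\cdot,t)$
at the cell centres, so $\hu-u_\Dd\to0$ uniformly. Then \eqref{Ux} shows that
$P\hu(\cdot,t)\to U(\cdot,t)-U(-1,t)$ uniformly in $(x,t)$. By
Lemma~\ref{l:compact}, $\hu$ converges uniformly in $(x,t)$, and so does
$u_\Dd$. The limit $u$ satisfies \eqref{U3}, and $u(\cdot,t)\in\Kk_{2K}$ for
every $t$.

The bounded functions $\partial_x\phii(\hu)$ converge weakly-$\star$ to
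$\partial_x\phii(u)$, so Proposition~\ref{p:energy} gives \eqref{energy}. In
\eqref{edge}, the term $G_i(a,b)$ tends to $f_i(u)$ locally uniformly in $Q_i$.
Hence the bounded functions $F_\Dd$ converge weakly-$\star$ to $F[u]$, and
\eqref{Ut} gives $\partial_tU=-F[u]$. Finally, the piecewise means of $\uu,\ou$
converge in $L^1(0,T)$, so $F_\Dd(\pm1,\cdot)\to B_\pm[u]$ in $L^1(0,T)$. Taking
$x=\pm1$ in \eqref{Ut} gives the rest of \eqref{U2}. By Lemma~\ref{l:stream},
$u$ is a bounded-flux solution.
\end{proof}

\section{Uniqueness and stability of bounded-flux solutions}\label{s:uniq}

\begin{thm}\label{t:uniq}
Let $u,v$ be any two bounded-flux solutions, with initial data $u_0,v_0$ and
stream functions $U,V$. Then $t\mapsto\max_{\overline\Om}(U-V)(\cdot,t)$ is
nonincreasing. In particular,
\begin{equation}\label{stab}
\|U-V\|_{L^\infty(Q)}\le\|u_0-v_0\|_\phi ,
\end{equation}
and $u=v$ if $u_0=v_0$.
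\end{thm}

Put $W=U-V$ and, in $Q_i$, $z=\phii(u)-\phii(v)$ and $\beta=f_i(u)-f_i(v)$. By
Lemma~\ref{l:stream}, on each $\overline\Om_i$ the function $W(\cdot,t)$ is of
class $C^1$, $z(\cdot,t)$ is Lipschitz continuous and $\beta(\cdot,t)$ is
continuous. Moreover,
\begin{equation}\label{W}
\partial_xW=\phi\,(u-v),\qquad z\,\partial_xW\ge0,\qquad
\partial_tW=\partial_xz-\beta\quad\text{a.e. in }Q_i .
\end{equation}
The functions $m_i(t)=\max_{\overline\Om_i}W(\cdot,t)$ and $m=\max(m_1,m_2)$ are
Lipschitz continuous. Let $A_i(t)\subset\overline\Om_i$ be the set where
$m_i(t)$ is attained. We first consider a single layer. Values at its endpoints
are understood as traces from inside that layer.

\begin{lem}\label{l:max}
Let $i\in\{1,2\}$. For a.e. $t$, the following holds: if
$u(\cdot,t)=v(\cdot,t)$ on $A_i(t)$, then $m_i'(t)\le0$.
\end{lem}

\begin{proof}
We use the classical exponential approximation of a maximum. For integers
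$k\ge1$, let
$$
\mu_k(t)=\frac1k\log\int_{\Om_i}e^{kW(x,t)}dx,\qquad
\rho_k(x,t)=\frac{e^{kW(x,t)}}{\int_{\Om_i}e^{kW(y,t)}dy}.
$$
Then $\mu_k\to m_i$ pointwise and $\mathrm{Lip}(\mu_k)\le\mathrm{Lip}(W)$.
Fatou's lemma gives
$m_i(t_2)-m_i(t_1)\le\int_{t_1}^{t_2}\limsup_k\mu_k'$ whenever $t_1<t_2$.
Therefore $m_i'\le\limsup_k\mu_k'$ almost everywhere.

For a.e. $t$ and all $k$, an integration by parts and \eqref{W} give
\begin{equation}\label{ipp}
\mu_k'=\int_{\Om_i}\rho_k(\partial_xz-\beta)
=\big[\rho_kz\big]_{\partial\Om_i}-k\int_{\Om_i}\rho_k\,z\,\partial_xW
-\int_{\Om_i}\rho_k\beta
\le\sum_{x\in\partial\Om_i}\rho_k|z|+\int_{\Om_i}\rho_k|\beta| .
\end{equation}
Fix such a $t$, and suppose that $u=v$, hence $z=\beta=0$, on $A_i(t)$. Wherever
$W\le m_i-2\varepsilon$, we have
$$
\rho_k\le e^{-k\varepsilon}\big/\,
\big|\{x\in\Om_i:\ W(x,t)>m_i(t)-\varepsilon\}\big| .
$$
So the probability densities $\rho_k(\cdot,t)$ tend to $0$ uniformly on compact
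subsets of $\overline\Om_i\setminus A_i(t)$. Since $\beta$ is continuous and
vanishes on $A_i(t)$, the last integral in \eqref{ipp} tends to $0$. At an
endpoint in $A_i(t)$ we have $z=0$, and at any other endpoint $\rho_k\to0$. Thus
$\limsup_k\mu_k'(t)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
Fix $t\in(0,T)$ at which $m$, $m_1$, $m_2$, $W(-1,\cdot)$ and $W(1,\cdot)$ are
differentiable, the boundary relations \eqref{U2} hold for $U$ and $V$, and
Lemma~\ref{l:max} applies to both layers. Almost every $t$ qualifies. The last
four of these five functions lie below $m$, so any of them that equals $m$ at
$t$ has derivative $m'(t)$ there. We show that $m'(t)\le0$.

\emph{The maximum is attained on the boundary.} If $m(t)=W(1,t)$, then
$\partial_xW(1,t)\ge0$, that is, $u(1,t)\ge v(1,t)$. The monotonicity of $G_2$
gives $m'(t)=B_+[v](t)-B_+[u](t)\le0$. If $m(t)=W(-1,t)$, then
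$u(-1,t)\le v(-1,t)$, and $m'(t)=B_-[v](t)-B_-[u](t)\le0$.

\emph{The maximum is not attained on the boundary.} At every maximum point
$x\ne0$ we then have $\partial_xW=0$, that is, $u=v$. If $0$ is not a maximum
point, choose any $i$ with $m_i(t)=m(t)$. If $0$ is a maximum point, the signs
of the one-sided derivatives of $W$ give
$$
u(0^-,t)\ge v(0^-,t),\qquad u(0^+,t)\le v(0^+,t).
$$
By \eqref{order}, one of these is an equality, and we choose the layer $\Om_i$
on that side. In both cases $m_i(t)=m(t)$ and $u=v$ on $A_i(t)$.
Lemma~\ref{l:max} gives $m'(t)=m_i'(t)\le0$.

Hence $m$ is nonincreasing, and
$U-V\le m(0)=\max P(u_0-v_0)\le\|u_0-v_0\|_\phi$. Exchanging $u$ and $v$ gives
\eqref{stab}.
\end{proof}

\section{General data: solutions obtained as limit of approximations}
\label{s:sola}

\begin{Def}
A {\bf SOLA} (solution obtained as limit of approximations) to \eqref{P} is a
weak solution that is the limit in $C([0,T];L^1(\Om))$ of a sequence of
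bounded-flux solutions, each with its own initial datum.
\end{Def}

\begin{thm}\label{t:main}
For every $u_0\in L^\infty(\Om)$ with $0\le u_0\le1$, the problem \eqref{P} has
exactly one SOLA $u$. For any discretizations $\Dd_p$ with $N_p,M_p\to\infty$,
and any $r\in[1,\infty)$,
$$
\sup_{0\le t\le T}\|u_{\Dd_p}(\cdot,t)-u(\cdot,t)\|_{L^r(\Om)}\longrightarrow0 .
$$
In particular, the whole sequence $(u_{\Dd_p})$ converges to $u$ in $L^r(Q)$.
\end{thm}

\begin{proof}
Choose $u_{0,\nu}\in\Ee$ with $u_{0,\nu}\to u_0$ in $L^1(\Om)$. By
Theorems~\ref{t:conv} and~\ref{t:uniq}, there is exactly one bounded-flux
solution $u_\nu$ with datum $u_{0,\nu}$, and the whole sequence of discrete
solutions $u_{\nu,\Dd_p}$ with this datum converges uniformly to it. Passing to
the limit in \eqref{contraction}, we find
$$
\sup_t\|u_\nu(\cdot,t)-u_{\nu'}(\cdot,t)\|_\phi
\le\|u_{0,\nu}-u_{0,\nu'}\|_\phi .
$$
So $u_\nu$ converges in $C([0,T];L^1(\Om))$ to a function $u$ with values in
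$[0,1]$.

\emph{Existence.} We check that $u$ is a weak solution. The functions
$\phii(u_\nu)$ converge to $\phii(u)$ strongly in $L^2(Q_i)$ and, by
\eqref{energy}, weakly in $L^2(0,T;H^1(\Om_i))$. Apply the elementary inequality
$$
\max_{\overline\Om_i}w^2\le\|w\|^2_{L^2(\Om_i)}
+2\|w\|_{L^2(\Om_i)}\|\partial_xw\|_{L^2(\Om_i)}
$$
to $w=\phii(u_\nu)-\phii(u)$, and integrate in time. Along a subsequence, all
the traces of $u_\nu$ then converge to those of $u$ for a.e. $t$. Since $\Gamma$
is closed, $u$ satisfies the interface condition. Moreover, $F[u_\nu]\to F[u]$
weakly in $L^2(Q)$ and $B_\pm[u_\nu]\to B_\pm[u]$ in $L^1(0,T)$, so \eqref{weak}
passes to the limit. Thus $u$ is a SOLA.

\emph{Uniqueness.} Let $v$ be a SOLA with datum $u_0$, and let $v_\nu$ be
bounded-flux solutions converging to $v$ in $C([0,T];L^1(\Om))$. In
\eqref{weak}, take $\psi=\zeta(x)\theta(t/\varepsilon)$ with
$\zeta\in C_c^\infty(\Om)$, $\theta\in C_c^\infty([0,1))$ and $\theta(0)=1$.
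Letting $\varepsilon\to0$ shows that $v(\cdot,0)=u_0$. The initial data
$v_\nu(\cdot,0)$ therefore tend to $u_0$ in $L^1(\Om)$. By \eqref{stab}, the
stream functions satisfy $U_\nu-V_\nu\to0$ uniformly. Hence
$\phi(u_\nu-v_\nu)=\partial_x(U_\nu-V_\nu)$ tends to $0$ in the sense of
distributions, and $u=v$.

\emph{Convergence.} By \eqref{contraction}, at every time $t$,
$$
\|u_{\Dd_p}-u\|_\phi\le\|u_0-u_{0,\nu}\|_\phi
+\|u_{\nu,\Dd_p}-u_\nu\|_\phi+\|u_\nu-u\|_\phi .
$$
Take the supremum over $t$, let $p\to\infty$, and then let $\nu\to\infty$. This
proves the claim for $r=1$. The other exponents follow because
$|u_{\Dd_p}-u|\le1$.
\end{proof}

\begin{rmk}
By Theorem~\ref{t:main}, the inequality \eqref{contraction} passes to any two
SOLAs:
$$
\int_\Om\phi\,(u-v)^\pm(x,t)\,dx\le\int_\Om\phi\,(u_0-v_0)^\pm\,dx,
\qquad0\le t\le T.
$$
Every bounded-flux solution is continuous in time by Lemma~\ref{l:stream}, and
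is therefore a SOLA. So the $L^1$-contraction and comparison principle of
\cite{C09} is recovered too. As in \cite{C09}, uniqueness among all weak
solutions is not asserted.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BPvD03} M.~Bertsch, R.~Dal Passo and C.~J.~van Duijn.
Analysis of oil trapping in porous media flow.
\emph{SIAM J. Math. Anal.} 35 (2003), 245--267.

\bibitem{BCH13} K.~Brenner, C.~Canc\`es and D.~Hilhorst.
Finite volume approximation for an immiscible two-phase flow in porous media
with discontinuous capillary pressure.
\emph{Comput. Geosci.} 17 (2013), 573--597.

\bibitem{BLS09} F.~Buzzi, M.~Lenzinger and B.~Schweizer.
Interface conditions for degenerate two-phase flow equations in one space
dimension. \emph{Analysis} 29 (2009), 299--316.

\bibitem{C09} C.~Canc\`es.
Finite volume scheme for two-phase flows in heterogeneous porous media involving
capillary pressure discontinuities.
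\emph{M2AN Math. Model. Numer. Anal.} 43 (2009), 973--1001. arXiv:0902.1873.

\bibitem{C10} C.~Canc\`es.
Asymptotic behavior of two-phase flows in heterogeneous porous media for
capillarity depending only on space. I. Convergence to the optimal entropy
solution. \emph{SIAM J. Math. Anal.} 42 (2010), 946--971. arXiv:0902.1877.

\bibitem{CG11} C.~Canc\`es and T.~Gallou\"et.
On the time continuity of entropy solutions.
\emph{J. Evol. Equ.} 11 (2011), 43--55.

\bibitem{CGP09} C.~Canc\`es, T.~Gallou\"et and A.~Porretta.
Two-phase flows involving capillary barriers in heterogeneous porous media.
\emph{Interfaces Free Bound.} 11 (2009), 239--258.

\bibitem{CFGM} P.~Cardaliaguet, N.~Forcadel, T.~Girard and R.~Monneau.
Conservation law and Hamilton--Jacobi equations on a junction: the convex case.
arXiv:2311.07177.

\bibitem{Car99} J.~Carrillo.
Entropy solutions for nonlinear degenerate problems.
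\emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.

\bibitem{EEM06} G.~Ench\'ery, R.~Eymard and A.~Michel.
Numerical approximation of a two-phase flow problem in a porous medium with
discontinuous capillary forces.
\emph{SIAM J. Numer. Anal.} 43 (2006), 2402--2422.

\bibitem{EGH00} R.~Eymard, T.~Gallou\"et and R.~Herbin.
Finite volume methods. In \emph{Handbook of Numerical Analysis}, Vol.~VII,
North-Holland, 2000, 713--1020.

\bibitem{FIM} N.~Forcadel, C.~Imbert and R.~Monneau.
Germs for scalar conservation laws: the Hamilton--Jacobi equation point of view.
arXiv:2407.04318.

\bibitem{KRS} K.~H.~Karlsen, N.~H.~Risebro and E.~B.~Storr{\o}sten.
$L^1$ error estimates for difference approximations of degenerate
convection-diffusion equations. arXiv:1205.0907.

\bibitem{Kul97} W.~Kulpa. The Poincar\'e--Miranda theorem.
\emph{Amer. Math. Monthly} 104 (1997), 545--550.

\bibitem{Vaz83} J.~L.~V\'azquez.
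Asymptotic behaviour and propagation properties of the one-dimensional flow of
gas in a porous medium. \emph{Trans. Amer. Math. Soc.} 277 (1983), 507--527.

\end{thebibliography}
\end{document}
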